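\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GMC}{\mathrm{GMC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\per}{\operatorname{per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Counterexamples to the Gaussian Moments Conjecture Are Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $L^p$ closure of the set of complex polynomials whose Gaussian moments all vanish, in every dimension $n\geq3$ and for every $1\leq p<\infty$.  If $f\in L^p$ satisfies the necessary conditions $\E(f^m)=0$ for $1\leq m\leq p$, then $f$ is a limit of polynomials $P$, each admitting a polynomial $Q$ with
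\[
  \E(P^m)=0,\qquad \E(QP^m)\neq0
\]
for every $m\geq1$.  More generally, the moments of $P$ may be any finitely supported sequence that agrees with those of $f$ up to order $p$.  In particular, polynomials with only finitely many nonzero moments are dense in $L^p$.  The same theorem holds in the setting of Mathieu's conjecture, on every nonabelian compact connected Lie group.  It fails in dimensions $1$ and $2$ and on nontrivial tori, which are exactly the cases where the two conjectures are true.  We also show that deciding whether all Gaussian moments of a polynomial of degree $7$ vanish is coNP-hard.  The proofs combine an extension of Long's coefficient identity with complex polynomial automorphisms that preserve expectations but not distributions.
\end{abstract}

\section{Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and let $\E$ denote integration against it.  Call $P\in\C[x_1,\dots,x_n]$ \emph{null} if
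\[
  \E(P^m)=0\qquad(m\geq1).
\]
The Gaussian Moments Conjecture $\GMC(n)$ of Derksen, van den Essen, and Zhao \cite{DVEZ} predicted that, for null $P$ and any polynomial $Q$, the mixed moments $\E(QP^m)$ vanish for large $m$.  Its model was Mathieu's conjecture \cite{Mathieu}, the same statement for representative functions on a compact connected Lie group.  Each of these, if true in general, would have implied the Jacobian Conjecture.

It is now known exactly when they hold.  The statement $\GMC(1)$ is proved in \cite[Proposition~4.2]{DVEZ}, Wilson proved $\GMC(2)$ \cite{Wilson}, and Long gave counterexamples for every $n\geq3$ \cite{Long}.  Duistermaat and van der Kallen proved Mathieu's conjecture for tori \cite{DvK}.  Long disproved it for $SU(2)$ \cite{LongSU2} and then for every nonabelian group \cite{LongGroups}.

These results leave open the question behind both conjectures: what does the vanishing of all moments say about a polynomial?  In two variables and on tori the answer is rigid.  The weights of a null polynomial lie in an open half-space.  One could hope for a corrected statement in the remaining cases, in which some exceptional families are added to the list.  After all, being null imposes infinitely many equations on finitely many coefficients, and the known counterexamples rest on very particular cancellations.

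\medskip
\noindent\textbf{The density theorem.}
We prove that the counterexamples are not exceptional.  Let $n\geq3$, $1\leq p<\infty$, and $f\in L^p(\gamma_n)$.  Let $(a_m)_{m\geq1}$ be any finitely supported complex sequence with $a_m=\E(f^m)$ for $m\leq p$.  Theorem~\ref{thm:main} gives, for each $\varepsilon>0$, polynomials $P,Q$ with
\begin{equation}\label{eq:main}
  \|P-f\|_p<\varepsilon,\qquad
  \E(P^m)=a_m,\qquad
  \E(QP^m)\neq0\qquad(m\geq1).
\end{equation}
Theorem~\ref{thm:groups} gives the same conclusion on every nonabelian compact connected Lie group, and the sphere $S^2$ and the higher spheres are covered as well.

Thus a property of null polynomials that is closed in $L^p$ must hold for every measurable function whose moments up to order $p$ vanish.  No structure theorem of the half-space type can survive.  There is a computational obstruction too: Section~\ref{sec:permanent} shows that null polynomials have no efficiently checkable certificates unless $\mathrm{NP}=\mathrm{coNP}$.

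Our starting point is the three-variable polynomial of \cite{Long}.  Section~\ref{sec:contractions} makes it the first member of a sequence, using the substitution by which Long computed its spherical moments in \cite{LongGroups}.  The later members have finitely many nonzero moments.  Section~\ref{sec:circle} shows that polynomials in them are close to $1$ on suitable complex contours.  Section~\ref{sec:automorphisms} carries real space to these contours by polynomial automorphisms.  This step uses the method of Anders\'en and Lempert \cite{AL}; see \cite{KL,DW} for its use on affine quadrics and coadjoint orbits.  Finitely many equations then remain, and Section~\ref{sec:density} solves them exactly.  Taking $a_m=0$ in \eqref{eq:main}, we obtain for $n\geq3$
\[
  \boxed{\ \overline{\{\text{counterexamples to }\GMC(n)\}}^{\,L^p}
  =\{f\in L^p:\ \E(f^m)=0\text{ for }1\leq m\leq p\}.\ }
\]

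\section{Spherical contractions}\label{sec:contractions}

Let $n\geq3$ and write $x=(x',x'')$ with $x'=(x_1,x_2,x_3)$.  Call a Borel probability measure $\mu$ on $\R^n$ \emph{admissible} if it is invariant under $SO(3)$ acting on $x'$, gives no mass to $\{x'=0\}$, and satisfies $\int e^{c|x|}\,d\mu<\infty$ for some $c>0$.  Examples are $\gamma_n$ and the uniform measures on the unit ball and the unit sphere.  Through Section~\ref{sec:density}, $\mu$ is admissible, and $\E$ and $\|\cdot\|_q$ refer to $\mu$.  Put
\[
  Z=x_1+ix_2,\qquad W=x_1-ix_2,\qquad T=x_3,\qquad s=ZW+T^2,
\]
and
\[
  \cA=\C[s,x''],\qquad \cB=\cA[T].
\]
These are the polynomial invariants of $SO(3)$ and of the subgroup $SO(2)$ that rotates $Z$.  Given $(s,x'')$, the variables $T$ and $\arg Z$ are independent and uniform on $[-\sqrt s,\sqrt s]$ and on the circle.  In particular $Z\neq0$ almost surely.

We use the following standard fact.  If $w\geq0$ is a polynomial and $1\leq q<\infty$, then polynomials are dense in $L^q(w\mu)$.  Indeed, a function in the dual space that annihilates them defines a measure whose Fourier transform is real analytic and has zero Taylor series.  If $w$ is invariant under $SO(3)$, or under $SO(2)$, averaging shows that $\cA$, or $\cB$, is dense among the invariant functions.

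Fix an integer $j\geq1$ and define
\begin{equation}\label{eq:UY}
  U=(1+Z)^jT,\qquad Y=\frac{(1+Z)(s-U^2)}{Z}.
\end{equation}
Since $s-U^2=ZW-\bigl((1+Z)^{2j}-1\bigr)T^2$, both are polynomials.  For $j=1$, the substitution $x\mapsto x/\sqrt2$ turns $Y$ into the polynomial $P_3$ of \cite{Long}.  If $B=B(T)\in\cB$, we write $B(U)$ for the result of replacing $T$ by $U$ while keeping the coefficients in $\cA$.

\begin{proposition}\label{prop:identity}
For $A\in\C[z]$, $B\in\cB$, and $a\geq0$,
\begin{equation}\label{eq:identity}
  \E\bigl(A(Z)Y^aB(U)\bigr)
  =\E\bigl((ZW)^aB(T)\bigr)\cdot[z^a]A(z)(1+z)^{a-j}.
\end{equation}
\end{proposition}

\begin{proof}
Condition on $(s,x'')$ and put $R=\sqrt s$.  After substituting $W=(s-T^2)/Z$, averaging over $\arg Z$ extracts the constant term in $Z$.  Let $J(u)=\int_0^u(s-t^2)^aB(t)\,dt$.  Integrating over $T$, the conditional mean of $A(Z)Y^aB(U)$ is
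\[
  \frac1{2R}\,[z^a]A(z)(1+z)^{a-j}
  \Bigl(J\bigl(R(1+z)^j\bigr)-J\bigl(-R(1+z)^j\bigr)\Bigr).
\]
The derivative $J'$ vanishes to order at least $a$ at $\pm R$.  Hence the last factor is $J(R)-J(-R)+O(z^{a+1})$, and the error does not affect the coefficient of $z^a$.  Finally, $(J(R)-J(-R))/2R$ is the conditional mean of $(ZW)^aB(T)$.
\end{proof}

For $A=1$ the coefficient in \eqref{eq:identity} is
\begin{equation}\label{eq:kappa}
  \kappa_a=[z^a](1+z)^{a-j}=(-1)^a\binom{j-1}{a}.
\end{equation}
It is nonzero for $a<j$ and zero for $a\geq j$.  Taking also $A=z^j$, we get
\begin{equation}\label{eq:ideal}
  \E(F)=0\quad\bigl(F\in Y^j\cA[Y,U]\bigr),
  \qquad
  \E(Z^jY^a)=\E\bigl((ZW)^a\bigr)>0\quad(a\geq j).
\end{equation}

\section{A model on the circle}\label{sec:circle}

The numbers $\kappa_a$ are the moments of a bounded function on the circle.  Suppose that $z(\zeta)$ is holomorphic and injective near the disc $|\zeta|\leq\rho$, with
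\begin{equation}\label{eq:ode}
  \zeta z'=z(1+z)^j,\qquad z(0)=0,\qquad z'(0)=1,
\end{equation}
and put $\eta=1+1/z$.  Computing the only residue in the coordinate $z$ gives
\begin{equation}\label{eq:eta}
  \frac1{2\pi}\int_0^{2\pi}\eta(\rho e^{i\theta})^a\,d\theta
  =\operatorname*{Res}_{z=0}\Bigl(1+\frac1z\Bigr)^a\frac{dz}{z(1+z)^j}
  =\kappa_a .
\end{equation}
For $g\in\C[y]$ with $g(0)=0$, define a bounded function of $\arg Z$ by
\begin{equation}\label{eq:chi}
  \chi=g\bigl(\eta(\rho Z/|Z|)\bigr).
\end{equation}
By \eqref{eq:eta},
\begin{equation}\label{eq:chi-moments}
  \E(\chi^m)=\sum_{a\geq m}\kappa_a\,[y^a]g(y)^m,
\end{equation}
which vanishes for $m\geq j$.  Nevertheless $\chi$ can be close to $1$.

\begin{lemma}\label{lem:circle}
Let $1\leq p<\infty$ and $\delta>0$.  For every sufficiently large $j$ there are $z,\rho,g$ as above such that
\[
  \|\chi-1\|_p<\delta,\qquad \E(\chi^m)\neq0\quad(1\leq m<j).
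\]
\end{lemma}

\begin{proof}
We first treat the limiting equation $\zeta\xi'=\xi e^\xi$.  It has a unique formal solution $\xi=\sum_{k\geq1}c_k\zeta^k$ with $c_1=1$.  The recursion
\begin{equation}\label{eq:recursion}
  (k-1)c_k=[\zeta^k]\,\xi(e^\xi-1)
\end{equation}
shows that $c_k\geq0$.  The series $\xi$ is the local inverse of the entire function
\[
  \Xi(t)=t\exp\int_0^t\frac{e^{-u}-1}{u}\,du .
\]
Since $\Xi'/\Xi=e^{-t}/t$, the function $\Xi$ has positive derivative on $[0,\infty)$ and a finite limit $r_*$ at $+\infty$.  So $\xi$ continues analytically along $[0,r_*)$ and tends to $+\infty$ at $r_*$.  By Pringsheim's theorem its radius of convergence is $r_*$.  It is injective on $|\zeta|<r_*$, because $\Xi\circ\xi$ is the identity.  In particular it has finite radial limits almost everywhere, as every univalent function does \cite[Chapter~3]{Duren}.

Let
\[
  \varphi(t)=\frac{\sqrt{1-1/t}-1}{\sqrt{1-1/t}+1},
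\]
with the principal square root.  This function is holomorphic on the Riemann sphere minus $[0,1]$.  It satisfies $|\varphi|<1$, $\varphi(\infty)=0$, and $\varphi(t)\to1$ as $t\to0$.  For $r<r_*$ put $L=\xi(r)/2$.  The Jordan domain $\Omega=\xi(\{|\zeta|<r\})$ contains $[0,L]$.  As $r\to r_*$ we have $L\to\infty$, so
\[
  \varphi\bigl(\xi(re^{i\theta})/L\bigr)\longrightarrow1
\]
boundedly and almost everywhere.  Fix $r$ for which the $L^p$ distance to $1$, for the measure $d\theta/2\pi$, is less than $\delta/2$.  The inversion $y=1/t$ takes the complement of $\Omega$ in the sphere to a closed Jordan domain in $\C$ containing $0$.  By Runge's theorem, $\varphi(1/(Ly))$ is a uniform limit there of polynomials that vanish at $0$.  Hence some $g_0\in y\C[y]$ satisfies
\begin{equation}\label{eq:g0}
  \bigl\|g_0\bigl(1/\xi(re^{i\theta})\bigr)-1\bigr\|_p<\delta .
\end{equation}

Now let $\xi_j=\zeta+\cdots$ solve $\zeta\xi_j'=\xi_j(1+\xi_j/j)^j$.  The Taylor coefficients of $(1+t/j)^j$ are nonnegative, are bounded by those of $e^t$, and converge to them.  By the analogue of \eqref{eq:recursion}, the same is true of the coefficients of $\xi_j$ relative to those of $\xi$.  Thus $\xi_j\to\xi$ locally uniformly on $|\zeta|<r_*$, and $\xi_j$ is injective near $|\zeta|\leq r$ for large $j$.  Put
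\[
  z(\zeta)=\xi_j(j\zeta)/j,\qquad \rho=r/j,\qquad g(y)=g_0(y/j).
\]
Then \eqref{eq:ode} holds, and $\eta(\rho e^{i\theta})/j=1/j+1/\xi_j(re^{i\theta})$ converges uniformly to $1/\xi(re^{i\theta})$.  So \eqref{eq:g0} gives $\|\chi-1\|_p<\delta$ for large $j$.

Finally, replace $g$ by $g+ty$.  For $1\leq m<j$, the moment $\E(\chi^m)$ is a polynomial in $t$ with leading coefficient $\kappa_m\neq0$.  A small $t$ outside a finite set makes all these moments nonzero.
\end{proof}

Fix such data and write $g=\sum_{k=1}^dg_ky^k$.  For $b\in\cB$ define
\begin{equation}\label{eq:Fb}
  \widehat b=(ZW)^d\,b\in\cB,\qquad
  F_b=\sum_{k=1}^dg_kY^k(s-U^2)^{d-k}\,b(U)\in\cA[Y,U].
\end{equation}
Both expressions are $\cA$-linear in $b$.  Expand
\[
  F_b^m=\sum_a\bigl([y^a]g^m\bigr)Y^a(s-U^2)^{dm-a}b(U)^m .
\]
Proposition~\ref{prop:identity} and \eqref{eq:chi-moments} then give the exact formula
\begin{equation}\label{eq:factor}
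  \E(F_b^m)=\E(\chi^m)\,\E\bigl(\widehat b^{\,m}\bigr)\qquad(m\geq1).
\end{equation}

\section{Automorphisms that preserve expectations}\label{sec:automorphisms}

Let $\cG$ be the group of polynomial automorphisms $\alpha$ of $\C^n$ that fix every element of $\cA$ and satisfy $\E(F\circ\alpha)=\E(F)$ for all polynomials $F$.  Composition with $\alpha$ preserves all pure and mixed moments.  It can change the distribution of $F$, since $\alpha$ need not preserve $\R^n$.

Call a map from a compact set $K\subset\C^n$ to $\C^n$ \emph{attainable} if it is a uniform limit on $K$ of elements of $\cG$.  Uniform limits and compositions of attainable maps are attainable; for a composition, approximate the outer map first.  For a function $H$, put
\[
  V_H=i\,(x'\times\nabla'H)\cdot\nabla',
\]
where $\nabla'$ is the gradient in $x'$.  This field annihilates $\cA$, is zero for $H\in\cA$, and obeys the chain rule in $H$.  Directly,
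\begin{equation}\label{eq:brackets}
  V_TZ=Z,\qquad V_TW=-W,\qquad V_ZT=-Z,\qquad V_ZW=2T .
\end{equation}

\begin{lemma}\label{lem:flows}
Let $H$ be a polynomial.  If the trajectories of $V_H$ starting in a compact set $K$ exist up to time $t$, then the time-$t$ map is attainable on $K$.
\end{lemma}

\begin{proof}
Let $\ell=c\cdot x'$ with $c\cdot c=0$, let $A\in\cA$, and let $k\geq0$.  The linear field $V_\ell$ is nilpotent and annihilates $A\ell^k$.  So $D=A\ell^kV_\ell$, which is the field of $A\ell^{k+1}/(k+1)$, is a locally nilpotent derivation.  Rotational invariance gives $\E(V_\ell F)=0$ for every polynomial $F$, whence
\[
  \E(DF)=\E\bigl(V_\ell(A\ell^kF)\bigr)=0.
\]
The flow of $D$ therefore lies in $\cG$.

Every polynomial is an $\cA$-linear combination of harmonic forms in $x'$, and the harmonic forms of each positive degree are spanned by powers of such $\ell$.  Thus $V_H$ is a finite sum of fields $D$.  Composing their flows for time $t/N$ and iterating $N$ times gives elements of $\cG$ that converge on $K$ to the time-$t$ map.  This is the usual convergence of a first-order scheme \cite[Section~4.8]{Forstneric}.
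\end{proof}

By Gronwall's inequality, the lemma extends to a time-dependent field that can be approximated uniformly near its trajectories, on short time intervals, by fields $V_H$ with $H$ polynomial.  We need three instances.  Let $K$ be a closed ball in $\R^n$ centered at $0$.

\medskip
\noindent\textbf{Rearrangements.}
A \emph{rearrangement} is the time-one map $\beta$ on $\R^n$ of the fields $(x'\times\nabla'h_t)\cdot\nabla'$, where $h_t(x)$ is real and smooth.  It maps each $SO(3)$-orbit to itself and preserves its area measure.  Hence it preserves $\mu$ and $K$.  Approximating $h_t$ in $C^1$ by real polynomials shows that $\beta$ is attainable on $K$.

\medskip
\noindent\textbf{Dilations.}
For a continuous real function $h$ of $(s,x'',T)$, let $\Delta_h$ multiply $Z$ by $e^h$ and $W$ by $e^{-h}$, leaving $T$ and $x''$ fixed.  If $h\in\cB$, this is the time-one map of $hV_T=V_H$, where $H\in\cB$ is a primitive of $h$ in $T$.  By the Weierstrass theorem, $\Delta_h$ is attainable on $K$ in general.

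\medskip
\noindent\textbf{A change of the coordinate $Z$.}
Let $z$ be as in \eqref{eq:ode}, injective on a disc $\mathbb D$ of radius greater than $\rho$.  For $0\leq t\leq1$ put $z_t(\zeta)=z(t\zeta)/t$, with $z_0(\zeta)=\zeta$.  Define a holomorphic function $\psi_t$ on $z_t(\mathbb D)$ by $\partial_tz_t=z_t\,\psi_t(z_t)$.  By \eqref{eq:brackets}, the Hamiltonian $T\psi_t(Z)$ generates the equations
\[
  \dot Z=Z\psi_t(Z),\qquad
  \dot T=-TZ\psi_t'(Z),\qquad
  \dot W=-W\psi_t(Z)+2T^2\psi_t'(Z).
\]
The first two are solved by $Z(t)=z_t(Z)$ and $T(t)=Tz_t(Z)/(Zz_t'(Z))$, and the third is linear in $W$.  So the time-one map $\Gamma$ is defined wherever $Z\in\mathbb D$.  Each $z_t(\mathbb D)$ is simply connected, so $\psi_t$ is a locally uniform limit of polynomials.  Hence $\Gamma$ is attainable on compact subsets of its domain.  It fixes $\cA$, and \eqref{eq:UY} and \eqref{eq:ode} give, for $Z\neq0$,
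\begin{equation}\label{eq:straighten}
  U\circ\Gamma=T,\qquad Y\circ\Gamma=(s-T^2)\,\eta(Z),\qquad
  F_b\circ\Gamma=\widehat b\cdot g(\eta(Z)).
\end{equation}

\begin{proposition}\label{prop:approx}
Let $u_0,\dots,u_N$ be bounded measurable $SO(2)$-invariant functions, $\beta$ a rearrangement, $q\geq1$ an integer, and $\tau>0$.  There are $b_0,\dots,b_N\in\cB$ and a single $\alpha\in\cG$ such that
\[
  \|\widehat b_k-u_k\|_q<\tau,\qquad
  \|F_{b_k}\circ\alpha-(u_k\chi)\circ\beta\|_q<\tau
  \qquad(0\leq k\leq N).
\]
\end{proposition}

\begin{proof}
The function $u_k/(ZW)^d$ lies in $L^q((ZW)^{dq}\mu)$.  So we can choose $e_k\in\cB$ with $\|\widehat e_k-u_k\|_q$ as small as we please.  Next choose $K$ so large that the norms $\|\widehat e_k\mathbf 1_{\R^n\setminus K}\|_q$ are small.  Since $\chi$ is bounded and $\beta$ preserves $\mu$ and $K$, the function $\mathbf 1_K\cdot(\widehat e_k\chi)\circ\beta$ is then close to $(u_k\chi)\circ\beta$ in $L^q$.

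For $\sigma>0$ take $h=\log\bigl(\rho/\max(|Z|,\sigma)\bigr)$, a continuous function of $s-T^2=|Z|^2$.  Then $|e^hZ|\leq\rho$ on $K$, and \eqref{eq:straighten} gives
\[
  F_{e_k}\circ\Gamma\circ\Delta_h=\widehat e_k\cdot g\bigl(\eta(e^hZ)\bigr).
\]
Where $|Z|\geq\sigma$, this equals $\widehat e_k\chi$.  Where $0<|Z|<\sigma$, we have $\widehat e_k=O(|Z|^{2d})$ and $\eta(e^hZ)=O(\sigma/|Z|)$, so both functions are $O(\sigma^{2d})$, uniformly on $K$.  Fix a small $\sigma$.  The map $\Gamma\circ\Delta_h\circ\beta$ is attainable on $K$.  Hence there is $\alpha\in\cG$ for which each $F_{e_k}\circ\alpha$ is uniformly close to $(\widehat e_k\chi)\circ\beta$ on $K\setminus\{Z=0\}$.

It remains to control these polynomials outside $K$.  Choose $D$ such that all $F_{e_k}\circ\alpha$ and $\widehat e_k$ are bounded by a multiple of $(1+|x|^2)^D$.  The function $\mathbf 1_K$ is $SO(3)$-invariant, so there is $\omega\in\cA$ making
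\[
  \bigl\|(\omega-\mathbf 1_K)(1+|x|^2)^D\bigr\|_q
\]
as small as we please.  Put $b_k=\omega e_k$.  Then $\widehat b_k=\omega\widehat e_k$.  Since $\alpha$ fixes $\omega$, also $F_{b_k}\circ\alpha=\omega\cdot(F_{e_k}\circ\alpha)$.  Both estimates follow.
\end{proof}

Rearrangements remove the restriction to $SO(2)$-invariant functions.

\begin{lemma}\label{lem:rearrange}
Let $1\leq p<\infty$.  The functions $u\circ\beta$, with $u$ bounded, measurable, and $SO(2)$-invariant and $\beta$ a rearrangement, are dense in $L^p(\mu)$.
\end{lemma}

\begin{proof}
It suffices to approximate a continuous $f$ with compact support.  Choose disjoint smooth closed discs $D_1,\dots,D_N\subset S^2$ of small diameter that cover all but a small area, and points $y_k\in D_k$.  Cut $S^2$ along circles of latitude into open zones $\Sigma_1,\dots,\Sigma_N$, with $\Sigma_k$ of larger area than $D_k$.  Choose a smooth closed disc $D_k'\subset\Sigma_k$ with the same area as $D_k$.

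There is an area-preserving diffeomorphism $\beta_0$ with $\beta_0(D_k)=D_k'$ for all $k$.  To see this, take any orientation-preserving diffeomorphism $\phi$ with this property, and let $\varpi$ be the area form.  Write $\phi^*\varpi-\varpi=d\lambda$.  The integral of $\lambda$ around each $\partial D_k$ is zero, so after subtracting an exact form we may assume that $\lambda$ pulls back to zero on these circles.  Moser's isotopy \cite{Moser} then preserves every $D_k$ and corrects $\phi$ to the required $\beta_0$.  The group of symplectic diffeomorphisms of $S^2$ is connected \cite{Smale,Moser} and $H^1(S^2)=0$.  So $\beta_0$ is generated by a smooth Hamiltonian $h_t$.

Put $R=|x'|$.  Multiply $R\,h_t(x'/R)$ by a smooth function of $R$ that is $0$ near $R=0$ and $1$ for $R\geq R_0$.  The resulting rearrangement satisfies $\beta(x)=(R\beta_0(x'/R),x'')$ for $R\geq R_0$.  Define $u(x)=f(Ry_k,x'')$ when $x'/R\in\Sigma_k$, and $u=0$ elsewhere.  Then $|u|\leq\sup|f|$, and $u\circ\beta$ is uniformly close to $f$ wherever $R\geq R_0$ and $x'/R\in\bigcup D_k$.  For small $R_0$, the remaining set has small measure.
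\end{proof}

\section{Density in three or more variables}\label{sec:density}

Moments of order greater than $p$ can be changed freely by a perturbation that is small in $L^p$.  In the next lemma it is essential that $\delta$ does not depend on $N$.

\begin{lemma}\label{lem:adjust}
Given $1\leq p<\infty$ and $M,\varepsilon>0$, there is $\delta>0$ with the following property.  Let $u$ be a bounded measurable function on a nonatomic probability space, with $\|u\|_p\leq M$.  Let $N\geq p$, and let $c_1,\dots,c_N\in\C$ satisfy $|c_m-\E(u^m)|<\delta$ for $m\leq p$.  Then some bounded measurable $u_0$ satisfies
\[
  \|u_0-u\|_p<\varepsilon,\qquad \E(u_0^m)=c_m\quad(1\leq m\leq N),
\]
and takes $N$ distinct constant values on sets $B_1,\dots,B_N$ of positive measure.
\end{lemma}

\begin{proof}
Write $k=\lfloor p\rfloor$, let $\delta\leq1/2$, and let $C$ denote constants depending only on $p$ and $M$.  By Markov's inequality there is a set $A$ of measure $\delta$ on which $|u|\leq2M$.  Put $u_0=u$ outside $A$.  We must arrange that $\E(u_0^m\mathbf 1_A)$ takes prescribed values for $m\leq N$, and for $m\leq k$ these values have modulus at most $C\delta$.

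Choose disjoint $A_1,\dots,A_k\subset A$, each of measure $\delta/(k+1)$.  In half of the remainder choose $B_1,\dots,B_N$, and give $u_0$ distinct values of modulus at most $1$ on them.  The other half will supply sets $A_{k+1},\dots,A_N$.

Proceed through $m=1,\dots,N$.  Divide $A_m$ into $m$ parts of equal measure, and give $u_0$ the values $t_me^{2\pi i l/m}$, $0\leq l<m$, on these parts.  Writing $|A_m|$ for the measure, this adds $|A_m|t_m^m$ to the $m$th moment and nothing to the lower ones.  So $t_m$ can be chosen to correct the $m$th moment.  For $m\leq k$, induction gives $|t_m|\leq C$.  For $m>k$, the required value of $|A_m|t_m^m$ is known before $A_m$ is chosen.  Since $m>p$, taking $A_m$ small enough gives $|A_m||t_m|^p<\delta/N$.  Put $u_0=0$ on the rest of $A$.  Then $\|u_0-u\|_p^p\leq C\delta$, which is less than $\varepsilon^p$ for small $\delta$.
\end{proof}

\begin{theorem}\label{thm:main}
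Let $\mu$ be an admissible measure, for example $\gamma_n$ with $n\geq3$.  Let $1\leq p<\infty$ and $f\in L^p(\mu)$, and let $(a_m)_{m\geq1}$ be a finitely supported complex sequence with $a_m=\E(f^m)$ for $m\leq p$.  For every $\varepsilon>0$ there are $P,Q\in\C[x_1,\dots,x_n]$ such that
\[
  \|P-f\|_p<\varepsilon,\qquad
  \E(P^m)=a_m,\qquad
  \E(QP^m)\neq0\qquad(m\geq1).
\]
\end{theorem}

\begin{proof}
We obtain the bound $5\varepsilon$, which suffices.  Let $M=\|f\|_p+1$ and take $\delta$ from Lemma~\ref{lem:adjust}.  Moments of order at most $p$ are continuous on $L^p$, and rearrangements preserve $\mu$.  So Lemma~\ref{lem:rearrange} gives $u$ and $\beta$ with
\[
  \|u\circ\beta-f\|_p<\varepsilon,\qquad \|u\|_p\leq M,\qquad
  |\E(u^m)-a_m|<\delta/2\quad(m\leq p).
\]
Use Lemma~\ref{lem:circle} to choose $j$ and $\chi$.  Take $j$ so large that $N=j-1\geq p$ and $a_m=0$ for $m>N$.  Take $\chi$ so close to $1$ that $(M+\varepsilon)\|\chi-1\|_p<\varepsilon$ and that the numbers
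\[
  c_m=a_m/\E(\chi^m)\qquad(1\leq m\leq N)
\]
satisfy $|c_m-a_m|<\delta/2$ for $m\leq p$.

The law of $(s,x'',T)$ is nonatomic.  Lemma~\ref{lem:adjust}, applied on that space, gives an $SO(2)$-invariant $u_0$ with moments $c_1,\dots,c_N$ and $\|u_0-u\|_p<\varepsilon$.  Since $u_0$ and $\chi$ are independent, $\|u_0\chi-u_0\|_p=\|u_0\|_p\|\chi-1\|_p<\varepsilon$.  Therefore
\begin{equation}\label{eq:close}
  \|(u_0\chi)\circ\beta-f\|_p<3\varepsilon .
\end{equation}

Let $w_k$ be the value of $u_0$ on $B_k$, and put $u_k=\mathbf 1_{B_k}$ for $1\leq k\leq N$.  The polynomial map
\[
  \Psi(\lambda)=\Bigl(\E\bigl((u_0+\textstyle\sum_k\lambda_ku_k)^m\bigr)\Bigr)_{m=1}^N
  \qquad(\lambda\in\C^N)
\]
takes $0$ to $(c_1,\dots,c_N)$.  Its Jacobian matrix there is $\bigl(m\,\mu(B_k)\,w_k^{m-1}\bigr)_{m,k}$, which is invertible because the $w_k$ are distinct.  Apply Proposition~\ref{prop:approx} with $q=N$, and let $\Psi_\tau$ be the map obtained from $\Psi$ by replacing each $u_k$ by $\widehat b_k$.  By H\"older's inequality, the coefficients of $\Psi_\tau$ converge to those of $\Psi$ as $\tau\to0$.  The implicit function theorem gives, for small $\tau$, a solution of $\Psi_\tau(\lambda)=(c_1,\dots,c_N)$ with $\lambda\to0$ as $\tau\to0$.  Put
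\[
  b=b_0+\sum_k\lambda_kb_k,\qquad P_0=F_b\circ\alpha .
\]
As $\tau\to0$, we have $P_0\to(u_0\chi)\circ\beta$ in $L^N$, hence in $L^p$.  By \eqref{eq:close} we may fix $\tau$ with $\|P_0-f\|_p<4\varepsilon$.  By \eqref{eq:factor},
\[
  \E(P_0^m)=\E(F_b^m)=\E(\chi^m)\,\E\bigl(\widehat b^{\,m}\bigr).
\]
For $m\leq N$ this is $\E(\chi^m)c_m=a_m$.  For $m>N$ it is $0=a_m$, since $\E(\chi^m)=0$.

Finally, set
\[
  P=(F_b+tY^j)\circ\alpha,\qquad Q=Z^j\circ\alpha .
\]
The difference $(F_b+tY^j)^m-F_b^m$ lies in $Y^j\cA[Y,U]$.  By \eqref{eq:ideal}, $P$ has the same moments as $P_0$.  Also by \eqref{eq:ideal}, $\E(QP^m)$ is a polynomial in $t$ with leading coefficient $\E(Z^jY^{jm})>0$.  Choose $t$ outside the countably many roots of these polynomials, and so small that $\|P-P_0\|_p<\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:density}
Let $n\geq3$ and $1\leq p<\infty$.
\begin{enumerate}
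\item The null polynomials and the counterexamples to $\GMC(n)$ have the same closure in $L^p(\gamma_n)$.  It consists of all $f$ with $\E(f^m)=0$ for $1\leq m\leq p$.
\item If $f$ lies in every $L^q(\gamma_n)$ with $q<\infty$ and all its moments vanish, then a single sequence of counterexamples converges to $f$ in all these spaces.
\item The polynomials with $\E(P^m)=0$ for all large $m$ are dense in $L^p(\gamma_n)$.
\item Every finitely supported sequence $(a_m)_{m\geq1}$ is the moment sequence of a polynomial in three Gaussian variables.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first assertion, take $a_m=0$ and recall that moments of order at most $p$ are continuous on $L^p$.  For the second, take $p=k$ and $\varepsilon=1/k$ for $k=1,2,\dots$.  For the third, take $a_m=0$ for $m>p$.  For the fourth, take $p=1$ and $f=a_1$.
\end{proof}

In Zhao's terminology \cite{Zhao}, the third assertion says that the radical of $\ker\E$ is dense.

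\section{Compact Lie groups}

A representative function on a compact Lie group is a linear combination of matrix coefficients of finite-dimensional representations.  In this section $\E$ is the normalized Haar integral.

\begin{theorem}\label{thm:groups}
Let $G$ be a nonabelian compact connected Lie group, let $1\leq p<\infty$, and let $f\in L^p(G)$.  Let $(a_m)_{m\geq1}$ be finitely supported, with $a_m=\E(f^m)$ for $m\leq p$.  For every $\varepsilon>0$ there are representative functions $P,Q$ on $G$ satisfying \eqref{eq:main}.  In particular, the counterexamples to Mathieu's conjecture on $G$ are dense in
\[
  \{f\in L^p(G):\ \E(f^m)=0\text{ for }1\leq m\leq p\}.
\]
\end{theorem}

\begin{proof}
It is enough to find $\Phi:G\to\R^n$ whose components are representative functions, which is injective on an open set of full measure, and which pushes Haar measure forward to an admissible measure $\mu$.  Composition with $\Phi$ then identifies $L^p(\mu)$ with $L^p(G)$ and takes polynomials to representative functions, so Theorem~\ref{thm:main} applies.

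Suppose first that $G$ has a subgroup $S\cong SU(2)$.  As in \cite{LongGroups}, we use an equivariant map to $\C^2$.  Extend the first column $k\mapsto ke_1$ on $S$ to a map $v_0:G\to\C^2$ with representative components, and put
\[
  v(g)=\int_Sk^{-1}v_0(kg)\,dk .
\]
Then $v$ has representative components, $v(kg)=kv(g)$ for $k\in S$, and $v(1)=e_1$.  Being real analytic, $v$ is nonzero almost everywhere.  Embed $G$ in a matrix space.  The polynomial invariants of $S$, acting by left multiplication, are finitely generated and separate orbits.  They give a map $I:G\to\R^l$ with representative components whose fibers are the cosets $Sg$.

Put $\Phi=(v,I)$.  It is injective where $v\neq0$, because $S$ acts freely on $\C^2\setminus\{0\}$.  Given $(|v|,I)$, the vector $v$ is uniform on a sphere in $\C^2=\R^4$.  Hence $\mu$ is invariant under rotations of the first three real coordinates, and these are almost surely not all zero.  It has compact support, so it is admissible.

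Suppose now that $G$ has no such subgroup.  A simple factor of rank at least two has roots $\phi,\psi$ with $\langle\psi,\phi^\vee\rangle=-1$.  The root homomorphism $SU(2)\to G$ of $\phi$ would then be injective, since $-1$ acts nontrivially on the root space of $\psi$.  So every simple factor has rank one, and $G$ has a normal subgroup isomorphic to $SO(3)$.  This subgroup has trivial center and only inner automorphisms, whence $G=SO(3)\times G'$.  For $(g,g')\in G$, let $x'\in\R^3$ be the vector corresponding to the skew matrix $g-g^{\mathsf T}$.  Let $x''$ consist of $\operatorname{tr}g$ and the entries of $g'$ in a faithful real representation.  The map $\Phi=(x',x'')$ is injective where $g\neq g^{\mathsf T}$.  Conjugation by $SO(3)$ rotates $x'$ and fixes $x''$, so $\mu$ is admissible.
\end{proof}

\section{A reduction from the permanent}\label{sec:permanent}

We return to Gaussian variables.  For $j=2$, formula \eqref{eq:UY} reads
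\[
  Y=(1+Z)\bigl(W-(4+6Z+4Z^2+Z^3)T^2\bigr).
\]
By Proposition~\ref{prop:identity}, the sextic $\theta=-Y/2$ satisfies
\begin{equation}\label{eq:theta}
  \E(\theta)=1,\qquad \E(\theta^m)=0\quad(m\geq2).
\end{equation}
Inside a moment, an independent copy of $\theta$ can therefore be used at most once.

Let $A=(A_{rl})$ be a $k\times k$ integer matrix with $k\geq2$.  In disjoint sets of variables, take copies $\theta_1,\dots,\theta_k$ of $\theta$, and copies $(Z_r,W_r)$ and $(Z_r',W_r')$ of the pair $(Z,W)$ for $r$ modulo $k$.  Define
\[
  P_A=\sum_{r,l}A_{rl}Z_r\theta_l+\sum_rW_rZ_r'W_{r+1}' .
\]
This polynomial has degree at most $7$ in $7k$ real variables.

\begin{proposition}
We have $\E(P_A^{2k})=4^k(2k)!\,\per A$, and $\E(P_A^m)=0$ for all other $m\geq1$.  Consequently, deciding whether a polynomial of degree at most $7$ over $\mathbb Q(i)$ is null is coNP-hard.
\end{proposition}

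\begin{proof}
Recall that $\E(Z^aW^b)=\delta_{ab}2^aa!$, and consider a product of $m$ summands with nonzero mean.  The primed pairs force all $k$ summands of the second sum to occur equally often, say $\nu$ times.  The unprimed pairs force each row index $r$ to occur $\nu$ times among the factors from the first sum.  By \eqref{eq:theta}, each column index occurs at most once.  Hence $\nu=1$ and $m=2k$, and the factors from the first sum describe a permutation.  Each permutation arises in $(2k)!$ orders, and the $2k$ pairs contribute $4^k$.

Valiant \cite{Valiant} constructs from a formula in conjunctive normal form, in polynomial time, an integer matrix whose permanent is a positive multiple of the number of satisfying assignments.  The formula is unsatisfiable exactly when the corresponding $P_A$ is null.
\end{proof}

\section{Why the construction works}

On a complexified sphere, expectation is integration of the form $dZ\wedge dT/Z$ over a cycle, up to a constant.  With $v=Z/(1+Z)$, the definitions \eqref{eq:UY} become
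\[
  Y=\frac{s-U^2}{v},\qquad
  \frac{dZ\wedge dT}{Z}=(1-v)^{j-1}\,\frac{dv\wedge dU}{v}.
\]
For $j=1$ the form is unchanged.  Long's polynomial is thus the one-sided polynomial $W=(s-T^2)/Z$ written in other coordinates.  For larger $j$, a polynomial density appears.  It can absorb at most $j-1$ powers of $1/v$, which explains why only finitely many moments survive.  The same density is very small on part of the contour along which the form is positive.  There a polynomial in $Y$ can pass cheaply from the value $1$ toward the value $0$ that it must take at $Y=0$.  The group $\cG$ moves the real sphere toward this contour without changing any moment.

\section{Remarks on low dimensions and tori}

The hypotheses $n\geq3$ and $G$ nonabelian cannot be dropped.  For $n=1$, the only null polynomial is $0$ \cite[Proposition~4.2]{DVEZ}.  For $n=2$, Wilson \cite[Theorem~1]{Wilson} proved that the monomials $Z^aW^b$ of a null polynomial all have $a>b$ or all have $a<b$.  Let $k=\lfloor p\rfloor$ and $\vartheta=\arg Z$.  Every null polynomial, and so every $L^p$ limit $f$ of null polynomials, satisfies
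\[
  \E(fe^{-i\vartheta})\,\E(fe^{ik\vartheta})=0 .
\]
The function $f=Z+W^k$ violates this condition, although its first $k$ moments vanish.  On a nontrivial torus, the origin lies outside the convex hull of the spectrum of a null function \cite{DvK}.  The same argument applies to $\psi+\psi^{-k}$ for any nontrivial character $\psi$.  So in both settings, either the conjecture holds or its counterexamples are dense in the largest possible set.

Our proof gives no useful bound on the degree of $P$ in terms of $\varepsilon$.  It also says nothing about $p=\infty$.  We do not know whether every continuous function on $S^2$ with vanishing moments is a uniform limit of null polynomials.

\section*{AI provenance}

This manuscript was written by Claude, an AI system.  No computer calculation is used in the proofs.

\end{document}
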